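\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\del}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Serrin's problem for the Lam\'e system]{Rigidity and stability for Serrin's problem in linear elasticity}
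\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lam\'e system; Overdetermined problem; Pohozaev identity; Serrin's problem; Stability.}

\begin{abstract}
We solve Serrin's overdetermined problem for the Lam\'e system. Firstly, we show that if a clamped isotropic body under a uniform load has constant strain energy density along its boundary, then it is a spheroid whose axis ratio is the ratio of the two wave speeds. This holds in all dimensions, for all strongly elliptic Lam\'e constants and within the class of Lipschitz domains. Secondly, we prove a stability estimate with the optimal linear rate. Both results come from a sharp integral inequality for the gradients of dilatation and rotation, weighted by the scalar torsion function.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the vector valued version of a classical symmetry problem from potential theory. Let $\Om\subset\bbR^n$, $n\geq2$, be a bounded smooth domain with outward unit normal $\nu$ and let $f$ be its torsion function,
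\[
\De f=-n\quad\text{in }\Om,\qquad f=0\quad\text{on }\del\Om.
\]
Using moving planes, Serrin \cite{Serrin} proved that $\abs{\n f}$ can only be constant along $\del\Om$ if $\Om$ is a ball. Equivalently, balls are the only critical domains of the torsional rigidity at fixed volume. Weinberger \cite{Weinberger} found a second proof, which combines a subharmonic function with the Pohozaev identity. Building on remarks of Payne and Schaefer \cite{PayneSchaefer}, Magnanini and Poggesi \cite{MP} condensed it into the formula
\begin{equation}\label{scalar}
\int_\Om f\,\abs{\n^2h}^2=-\frac12\int_{\del\Om}\left(\abs{\n f}^2-c^2\right)h_\nu,\qquad h=f+\tfrac12\abs{x}^2,
\end{equation}
which holds for every constant $c$. Under Serrin's condition the right hand side vanishes, so $f$ is a quadratic polynomial and $\Om$ is a ball. Formulas of this kind also measure how far $\Om$ is from a ball when the condition only holds approximately. After the first quantitative results \cite{ABR,BNST}, they led to the linear estimate of Feldman \cite{Feldman} and to the estimates in \cite{MP}.

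For a single equation the theory is by now very rich. It includes anisotropic operators \cite{CianchiSalani,WangXia}, rough domains \cite{FigalliZhang} and the clamped plate \cite{Bennett}. Much less is known about systems. Moving planes remain available if the system is cooperative \cite{SantosNornberg}. An overdetermined system related to the torsional rigidity and the first eigenvalue of the Laplacian is treated in \cite{CNT}, and one from planar hydrostatics in \cite{Franzina}.

The basic example of a system without a comparison principle is the one of linear elasticity. A homogeneous isotropic body $\Om$, which is clamped along its boundary and exposed to a constant force $F\neq0$ such as its own weight, undergoes a displacement $u\colon\Om\to\bbR^n$ with
\[
\mu\De u+(\lambda+\mu)\n\dive u=-F.
\]
We only assume strong ellipticity, i.e. $\mu>0$ and
\[
K=\frac{\lambda+2\mu}{\mu}>0.
\]
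After a rotation and after multiplying $u$ by a constant, the problem reads
\begin{equation}\label{Lame}
\begin{aligned}
\De u+(K-1)\n\dive u&=-ne_1&&\text{in }\Om,\\
u&=0&&\text{on }\del\Om.
\end{aligned}
\end{equation}
The role of the torsional rigidity is now played by the {\it compliance} $n\int_\Om u_1$. Its shape gradient is a multiple of the strain energy density on the boundary, and so its critical domains at fixed volume are those for which
\begin{equation}\label{overdet}
W=\abs{u_\nu}^2+(K-1)\ip{u_\nu}{\nu}^2=c^2\quad\text{on }\del\Om
\end{equation}
with a constant $c\geq0$. For $K=1$ we have $u=fe_1$ and this is Serrin's problem.

Shape optimisation for the Lam\'e operator with Dirichlet conditions was recently taken up by Henrot, Lemenant and Privat \cite{HLP}. They studied the first eigenvalue and found that the disk fails to be optimal for a large range of Poisson ratios. For regularity in Bernoulli problems for systems we refer to \cite{DHN}. To our knowledge, the domains satisfying \eqref{Lame} and \eqref{overdet} have not been determined for any $K\neq1$ in any dimension. Our first theorem determines them for all $K$ and $n$. We put
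\[
B=\diag\left(K^{-1},1,\dots,1\right).
\]
In a Lipschitz domain we say that $\n u$ has a {\it nontangential trace} if its nontangential maximal function belongs to $L^2(\del\Om)$ and its nontangential limit exists almost everywhere. This is how boundary values of $\n u$ are understood in such domains, cf. \cite{DKV}, and it is automatic if $\del\Om$ is of class $C^{1,\beta}$.

\begin{thm}[Rigidity in Serrin's problem for the Lam\'e system]\label{main:rigidity}
Let $n\geq2$, $K>0$, let $\Om\subset\bbR^n$ be a bounded Lipschitz domain and let $u\in H^1_0(\Om,\bbR^n)$ solve \eqref{Lame}. Suppose that $\n u$ has a nontangential trace, which satisfies \eqref{overdet} almost everywhere. Then, up to a translation,
\begin{equation}\label{spheroid}
\Om=\left\{\ip{Bx}{x}<c^2\right\},\qquad u=\tfrac12\left(c^2-\ip{Bx}{x}\right)e_1.
\end{equation}
Conversely, for every $c>0$ the pair \eqref{spheroid} satisfies \eqref{Lame} and \eqref{overdet}.
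\end{thm}

\begin{rem}
The domain in \eqref{spheroid} is a spheroid with its axis in the direction of the load. Its axis ratio $\sqrt K$ is the quotient of the longitudinal and the transversal wave speed. It is prolate if $\lambda+\mu>0$, which includes all materials with a positive definite elasticity tensor, and oblate if $\lambda+\mu<0$. For example, Poisson ratio $1/4$ in $\bbR^3$ gives the axis ratio $\sqrt3$. The theorem makes no assumption on the topology of $\Om$, on the sign or the direction of $u$, or on the second variation of the compliance.
\end{rem}

Our second theorem is the corresponding stability result. Here $\|\cdot\|_{k,\del\Om}$ and $\|\cdot\|_{k,\Om}$ are the $L^k$-norms on the respective sets.

\begin{thm}[Stability of the spheroid]\label{main:stability}
Let $n\geq2$, $K>0$ and let $\Om\subset\bbR^n$ be a bounded domain with $C^{2,\beta}$-boundary, $0<\beta<1$, and with barycentre at the origin. Suppose that $\Om$ satisfies the interior and the exterior ball condition with radius $\rho$, and let $u$ solve \eqref{Lame}. Then there exists
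\[
C=C\left(n,K,\rho^{-1},\diam\Om\right),
\]
such that for every $c>0$,
\begin{equation}\label{stability}
\left\|\ip{Bx}{x}-c^2\right\|_{W^{1,2}(\del\Om)}\leq C\left\|W-c^2\right\|_{2,\del\Om}.
\end{equation}
\end{thm}

\begin{rem}
The linear rate in \eqref{stability} is optimal, see Remark \ref{sharp}. Uniform closeness follows in the usual way. The restriction of $\ip{Bx}{x}$ to $\del\Om$ is bounded in $C^2$ by a constant with the same dependencies. Hence, if $\ep=\|W-c^2\|_{2,\del\Om}\leq1$, the Sobolev and Gagliardo--Nirenberg inequalities give
\[
\max_{\del\Om}\left|\ip{Bx}{x}-c^2\right|\leq C\ep^\alpha,
\]
with $\alpha=1$ for $n=2$, any fixed $\alpha<1$ for $n=3$, and $\alpha=4/(n+1)$ for $n\geq4$.
\end{rem}

Both theorems rest on a replacement for \eqref{scalar}, namely Proposition \ref{key}. Its starting point is the classical fact that the dilatation and the rotation of $u$ are harmonic. Through them $W$ extends to a subharmonic function in $\Om$, and $\frac12W+u_1$ is constant on the spheroid, just like Weinberger's function on the ball. However, for $K\neq1$ its Laplacian contains a term which is linear in the deviation from the spheroid and has no sign. We integrate against the {\it scalar} torsion function and apply the Pohozaev identity to the anisotropic dilation $Bx$. This trades the linear term for Dirichlet energies, only one of which has the wrong sign. That one is absorbed by Barta's inequality, and the constant which remains is positive for every $K>0$. The passage from this inequality to Theorem \ref{main:stability} follows the scheme of \cite{Feldman,MP}.

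\section{Preliminaries}\label{Prelim}

In this and the next section, $\Om\subset\bbR^n$ is a bounded Lipschitz domain. As the problem is invariant under translations, we always assume $\int_\Om x=0$. We write $x=(x_1,x')$, $u=(u_1,u')$ and
\[
\theta=1-\frac1K<1,\qquad m=\tr B=n-\theta>0.
\]
The dilatation and the rotation of $u$ are
\[
p=\dive u,\qquad \om_{ij}=\del_iu_j-\del_ju_i.
\]
For an antisymmetric matrix we use the norm $\abs{\om}^2=\sum_{i<j}\om_{ij}^2$, and accordingly $\abs{\n\om}^2=\sum_{i<j}\abs{\n\om_{ij}}^2$. In all of $\Om$ we define
\[
W=Kp^2+\abs{\om}^2.
\]
At a boundary point with $\del_iu_j=\nu_i(u_\nu)_j$ this agrees with the expression in \eqref{overdet}. At such a point $\frac\mu2W$ is also the strain energy density, because in general
\[
2\abs{\sym\n u}^2+(K-2)p^2=W+2\left(\tr\left((\n u)^2\right)-p^2\right)
\]
and the last bracket vanishes on matrices of rank one.

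With $\sigma_{ij}=\om_{ij}+Kp\,\delta_{ij}$ we have $\sum_{i,j}\sigma_{ij}\del_iu_j=W$, and \eqref{Lame} becomes
\begin{equation}\label{sigma}
\sum_i\del_i\sigma_{ij}=-n\delta_{1j}.
\end{equation}
Two integrations by parts show that every field in $H^1_0(\Om,\bbR^n)$ satisfies
\begin{equation}\label{div-curl}
\int_\Om\left(p^2+\abs{\om}^2\right)=\int_\Om\abs{\n u}^2.
\end{equation}
Hence \eqref{Lame} has a unique weak solution. It is smooth in $\Om$, and testing \eqref{sigma} with $u$ gives
\begin{equation}\label{energy}
\int_\Om W=n\int_\Om u_1.
\end{equation}
Taking the divergence and the curl of \eqref{Lame}, we see that $p$ and $\om$ are harmonic.

The displacement in \eqref{spheroid} has $Kp=-x_1$ and $\om_{i1}=-x_i$ for $i\geq2$, while $\om_{ij}=0$ for $i,j\geq2$. So it solves \eqref{sigma} and has $W=\ip{Bx}{x}$, which proves the converse statement in Theorem \ref{main:rigidity}. In general we measure the deviation from this solution by
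\[
q=Kp+x_1,\qquad\eta_{ij}=\om_{ij}+x_i\delta_{1j}-x_j\delta_{1i},\qquad D=\frac1K\abs{\n q}^2+\abs{\n\eta}^2.
\]
The functions $q$ and $\eta_{ij}$ are harmonic and have mean value zero. By \eqref{sigma},
\begin{equation}\label{CR}
\sum_i\del_i\eta_{ij}+\del_jq=0.
\end{equation}
Using this for $j=1$, we calculate
\begin{equation}\label{LaplaceW}
\begin{aligned}
\tfrac12\De W&=K\abs{\n p}^2+\abs{\n\om}^2\\
&=\frac1K\left(\abs{\n q}^2-2\del_1q+1\right)+\abs{\n\eta}^2-2\sum_{i\geq2}\del_i\eta_{i1}+n-1\\
&=D+2\theta\,\del_1q+m.
\end{aligned}
\end{equation}
The first line also shows that $\De W\geq0$ and $D\leq\De W+2m$. A second consequence of \eqref{CR} is $(\del_1q)^2\leq(n-1)\abs{\n\eta}^2$, whence
\begin{equation}\label{Kato}
\left(\frac1K+\frac1{n-1}\right)(\del_1q)^2\leq D.
\end{equation}

Let $\tau\in H^1_0(\Om)\cap C(\bar\Om)$ be the torsion function with the normalisation
\[
\De\tau=-m.
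\]
It is positive in $\Om$ and vanishes on $\del\Om$. We put
\[
v=u-\tau e_1\in H^1_0(\Om,\bbR^n),\qquad h=\tau+\tfrac12\ip{Bx}{x}.
\]
Then $h$ is harmonic, and from $(K-1)\n p=\theta(\n q-e_1)$ we get
\begin{equation}\label{Laplace-v}
\De v=-\theta\n q.
\end{equation}
Inserting $u=\tau e_1+v$ into the definitions of $q$ and $\eta$ yields
\begin{equation}\label{grad-h}
\del_1h=\frac qK-\dive v,\qquad\del_ih=\eta_{i1}-\del_iv_1+\del_1v_i\quad(i\geq2).
\end{equation}

The first inequality in the next lemma is the weighted form of an estimate of Barta \cite{Barta}.

\begin{lemma}\label{Barta}
Suppose that $\int_\Om\tau D<\infty$. Then for all $f\in H^1_0(\Om)$ and $1\leq j\leq n$ there hold
\begin{equation}\label{Barta-1}
m\int_\Om\frac{f^2}{\tau}\leq\int_\Om\abs{\n f}^2,
\end{equation}
\begin{equation}\label{Barta-2}
\int_\Om q\,\del_jf=-\int_\Om f\,\del_jq,\qquad\int_\Om\ip{\n v_j}{\n f}=\theta\int_\Om f\,\del_jq
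\end{equation}
and
\begin{equation}\label{Barta-3}
\int_\Om\abs{\n v_j}^2\leq\frac{\theta^2}{m}\int_\Om\tau(\del_jq)^2.
\end{equation}
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(\Om)$ we have
\[
0\leq\int_\Om\left|\n f-\frac f\tau\n\tau\right|^2=\int_\Om\abs{\n f}^2-\int_\Om\ip{\n\frac{f^2}{\tau}}{\n\tau}=\int_\Om\abs{\n f}^2-m\int_\Om\frac{f^2}{\tau},
\]
and Fatou's lemma extends \eqref{Barta-1} to $H^1_0(\Om)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int_\Om\abs{f\,\del_jq}\leq\left(\frac1m\int_\Om\abs{\n f}^2\right)^{\frac12}\left(\int_\Om\tau(\del_jq)^2\right)^{\frac12}.
\end{equation}
Hence all terms in \eqref{Barta-2} are continuous on $H^1_0(\Om)$, and for $f\in C_c^\infty(\Om)$ these equations follow from integration by parts and \eqref{Laplace-v}. To get \eqref{Barta-3}, take $f=v_j$ in \eqref{Barta-2} and \eqref{CS}.
\end{proof}

Finally, we need two facts about bounded Lipschitz domains. They are elementary if the boundary and the functions involved are smooth.
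\begin{enumerate}
\item[(L1)] The divergence theorem holds for every vector field $Y\in C^1(\Om,\bbR^n)$ with $\dive Y\in L^1(\Om)$ whose nontangential maximal function is in $L^1(\del\Om)$ and whose nontangential limit exists almost everywhere. This follows from the interior approximation of $\Om$ in \cite[Thm.~1.12]{Verchota} and dominated convergence.
\item[(L2)] Harmonic measure is absolutely continuous with respect to surface measure. A harmonic function with nontangential maximal function in $L^2(\del\Om)$ is the integral of its nontangential boundary values against harmonic measure. See \cite{Dahlberg77,Dahlberg79,Kenig}.
\end{enumerate}

\section{Rigidity for Serrin's problem in linear elasticity}\label{Rigidity}

\subsection*{A Pohozaev type formula}

We use the energy-momentum tensor of \eqref{Lame},
\[
T_{ik}=L\delta_{ik}-\sum_j\sigma_{ij}\del_ku_j,\qquad L=\tfrac12W-nu_1.
\]

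\begin{lemma}\label{Pohozaev}
Suppose that $\n u$ has a nontangential trace. Then for all $X\in C^1(\bar\Om,\bbR^n)$,
\[
\int_\Om\sum_{i,k}T_{ik}\del_iX_k=-\frac12\int_{\del\Om}W\ip{X}{\nu}.
\]
\end{lemma}

\begin{proof}
Integration along segments shows that $u$ also has nontangential limits almost everywhere, and a nontangential maximal function in $L^2(\del\Om)$. For $\varphi\in C^\infty(\bbR^n)$ we apply (L1) to the fields
\[
\varphi u_je_i\qquad\text{and}\qquad\varphi\left(\del_ku_j\,e_i-\del_iu_j\,e_k\right).
\]
Their divergences integrate to zero, because $u_j\in H^1_0(\Om)$. As $\varphi$ is arbitrary, almost everywhere on $\del\Om$ we find $u=0$ and $\nu_i\del_ku_j=\nu_k\del_iu_j$. Therefore
\[
\sum_i\nu_iT_{ik}=\tfrac12W\nu_k-\nu_k\sum_{i,j}\sigma_{ij}\del_iu_j=-\tfrac12W\nu_k.
\]
In $\Om$ we have $\frac12\del_kW=\sum_{i,j}\sigma_{ij}\del_k\del_iu_j$, so \eqref{sigma} gives
\[
\sum_i\del_iT_{ik}=\tfrac12\del_kW-n\del_ku_1+n\del_ku_1-\sum_{i,j}\sigma_{ij}\del_i\del_ku_j=0.
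\]
The claim follows from (L1), applied to $Y_i=\sum_kT_{ik}X_k$.
\end{proof}

\subsection*{A weighted estimate for dilatation and rotation}

The following inequality holds without any overdetermined condition. We write $\ip{T}{B}=\sum_{i,k}T_{ik}B_{ik}$.

\begin{prop}\label{key}
Suppose that $\int_\Om\tau\De W<\infty$. Then
\begin{equation}\label{key-1}
\gamma\int_\Om\tau D\leq\frac12\int_\Om\left(\tau\De W+mW\right)+\int_\Om\ip{T}{B},
\end{equation}
where
\[
\gamma=\frac{n^2K}{\left((n-1)K+1\right)(K+n-1)}>0.
\]
\end{prop}

\begin{proof}
Since $D\leq\De W+2m$, Lemma \ref{Barta} is available. We first compute the right hand side of \eqref{key-1}. From $\tr T=nL-W$ we obtain
\[
\ip{T}{B}=\tr T-\theta T_{11}=mL-W+\theta Kp\,\del_1u_1+\theta\sum_{j\geq2}\om_{1j}\del_1u_j.
\]
By \eqref{energy} there holds $\int_\Om L=-\frac12\int_\Om W$, and by \eqref{Barta-2},
\[
\int_\Om Kp\,\del_1u_1=\int_\Om(q-x_1)\del_1u_1=\int_\Om u_1-\int_\Om u_1\del_1q.
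\]
With the abbreviation
\[
J=\sum_{j\geq2}\int_\Om\om_{1j}\del_1u_j
\]
and another use of \eqref{energy}, we arrive at
\begin{equation}\label{pf:key-1}
\int_\Om\ip{T}{B}=-\frac m2\int_\Om W-m\int_\Om u_1-\theta\int_\Om u_1\del_1q+\theta J.
\end{equation}
On the other hand, \eqref{LaplaceW} gives
\begin{equation}\label{pf:key-2}
\frac12\int_\Om\tau\De W=\int_\Om\tau D+2\theta\int_\Om\tau\del_1q+m\int_\Om\tau.
\end{equation}
Now we use \eqref{Barta-2} with $f=\tau$ and with $f=v_1=u_1-\tau$,
\[
m\int_\Om v_1=\int_\Om\ip{\n\tau}{\n v_1}=\theta\int_\Om\tau\del_1q,\qquad\theta\int_\Om v_1\del_1q=\int_\Om\abs{\n v_1}^2.
\]
Adding \eqref{pf:key-1} and \eqref{pf:key-2}, we see that the linear terms combine to a Dirichlet energy:
\begin{equation}\label{pf:key-3}
\begin{aligned}
&\frac12\int_\Om\left(\tau\De W+mW\right)+\int_\Om\ip{T}{B}\\
={}&\int_\Om\tau D+\left(\theta\int_\Om\tau\del_1q-m\int_\Om v_1\right)-\theta\int_\Om v_1\del_1q+\theta J\\
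={}&\int_\Om\tau D-\int_\Om\abs{\n v_1}^2+\theta J.
\end{aligned}
\end{equation}

Next we prove that $\theta J\geq0$. Put $\abs{\om'}^2=\sum_{2\leq i<j}\om_{ij}^2$. We test \eqref{sigma} with the field $(0,u')$, which is orthogonal to the load, and get
\[
0=J+\int_\Om\abs{\om'}^2+\sum_{j\geq2}\int_\Om(q-x_1)\del_ju_j=J+\int_\Om\abs{\om'}^2-\sum_{j\geq2}\int_\Om u_j\del_jq.
\]
For $j\geq2$ we have $u_j=v_j$, and so \eqref{Barta-2} implies
\[
\theta J=\int_\Om\abs{\n u'}^2-\theta\int_\Om\abs{\om'}^2.
\]
Applying \eqref{div-curl} to $(0,u')$ shows that $\int_\Om\abs{\om'}^2\leq\int_\Om\abs{\n u'}^2$. Since $\theta<1$, it follows that $\theta J\geq0$.

It remains to absorb the negative term in \eqref{pf:key-3}. From \eqref{Barta-3} and \eqref{Kato},
\[
\int_\Om\abs{\n v_1}^2\leq\frac{\theta^2}{m}\left(\frac1K+\frac1{n-1}\right)^{-1}\int_\Om\tau D=\frac{(n-1)(K-1)^2}{\left((n-1)K+1\right)(K+n-1)}\int_\Om\tau D.
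\]
The last factor equals $1-\gamma$, because
\[
\left((n-1)K+1\right)(K+n-1)-(n-1)(K-1)^2=n^2K.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{main:rigidity}}

The map $(\sqrt Kp,(\om_{ij})_{i<j})$ is harmonic, its squared length is $W$, and its boundary values have length $c$ almost everywhere. By (L2) it is an average of these boundary values, and hence
\[
W\leq c^2\quad\text{in }\Om.
\]
Let $\Om_k\Subset\Om$ be an increasing exhaustion by smooth open sets, and let $\tau_k$ solve $\De\tau_k=-m$ in $\Om_k$ with zero boundary values. Since $-\del_\nu\tau_k$ is positive and has integral $m\abs{\Om_k}$, Green's formula gives
\[
\int_{\Om_k}\left(\tau_k\De W+mW\right)=-\int_{\del\Om_k}W\del_\nu\tau_k\leq mc^2\abs{\Om}.
\]
The functions $\tau_k$ increase to $\tau$ and $\De W\geq0$, so by monotone convergence
\[
\int_\Om\left(\tau\De W+mW\right)\leq mc^2\abs{\Om}.
\]
In particular Proposition \ref{key} applies. Lemma \ref{Pohozaev} with $X=Bx$, together with \eqref{overdet}, shows
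\[
\int_\Om\ip{T}{B}=-\frac{c^2}{2}\int_{\del\Om}\ip{Bx}{\nu}=-\frac12mc^2\abs{\Om}.
\]
Thus the right hand side of \eqref{key-1} is non-positive and $D=0$.

As $\Om$ is connected and $q$ and $\eta$ have mean value zero, both of them vanish. Then $v=0$ by \eqref{Barta-3}, and $h$ is constant by \eqref{grad-h}. This means that for some $R>0$,
\[
u=\tau e_1,\qquad\tau=\tfrac12\left(R^2-\ip{Bx}{x}\right)\quad\text{in }\Om.
\]
The function $\tau$ is positive in $\Om$ and zero on $\del\Om$. Therefore $\Om$ is an open and relatively closed subset of the spheroid $\{\ip{Bx}{x}<R^2\}$, and so the two sets coincide. On the boundary we have $W=\ip{Bx}{x}=R^2$, hence $R=c$. The converse was checked in Section \ref{Prelim}.\qed

\section{Stability of the spheroid}\label{Stability}

Now let $\Om$ be as in Theorem \ref{main:stability}. By Schauder theory \cite{ADN}, $u$ and $\tau$ belong to $C^{2,\beta}(\bar\Om)$. We use this only to justify integrations by parts. The letter $C$ stands for positive constants which depend on nothing but $n$, $K$, $\rho^{-1}$ and $\diam\Om$.

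\subsection*{Estimates with distance weights}

Let $d$ be the distance to $\del\Om$. Due to the two ball conditions, $d$ is of class $C^2$ in $\{x\in\bar\Om\colon d(x)\leq\rho/2\}$ and $\abs{\n^2d}\leq C$ there, cf. \cite[Sec.~14.6]{GT}. Composing $d$ with a smooth concave function which is the identity on $[0,\rho/4]$ and constant on $[\rho/2,\infty)$, we obtain $\zeta\in C^2(\bar\Om)$ with
\[
C^{-1}d\leq\zeta\leq d,\qquad\abs{\n^2\zeta}\leq C,\qquad\n\zeta=-\nu\quad\text{on }\del\Om.
\]
In particular $\abs{\del\Om}=-\int_\Om\De\zeta\leq C$. We also have $\abs{\del\Om}\geq C^{-1}$, since $\Om$ contains a ball of radius $\rho$.

Each $x\in\Om$ lies in a ball $B_r(y)\subset\Om$ with $r=\max\{\rho,d(x)\}$ and $r-\abs{x-y}=d(x)$. As in \cite{MP}, comparison with the torsion function of this ball yields
\begin{equation}\label{tau-lower}
\tau(x)\geq\frac{m}{2n}\left(r^2-\abs{x-y}^2\right)\geq\frac{m\rho}{2n}\zeta(x).
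\end{equation}

We also need the improved Poincar\'e inequality of Boas and Straube \cite{BoasStraube}, in the version for John domains due to Hurri-Syrj\"anen \cite{Hurri}. It states that every $f\in C^1(\bar\Om)$ with mean value zero satisfies
\begin{equation}\label{Poincare}
\int_\Om f^2\leq C\int_\Om d^2\abs{\n f}^2,
\end{equation}
with a constant depending only on $n$ and the John constants of $\Om$. The latter are under control in our situation. Indeed, the inner normal segments retract $\Om$ onto $\{d\geq\rho/2\}$, and $d$ grows with unit speed along them. So this set is connected, and it is covered by at most $C$ balls of radius $\rho/4$ with centres in it. Hence any two of its points can be joined within $\{d\geq\rho/4\}$ by a curve of length at most $C$.

The first part of the next lemma is a variant of the trace inequality in \cite{Feldman,MP}.

\begin{lemma}\label{weights}
\begin{enumerate}
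\item[(i)] If $f\in C^1(\bar\Om)$ is harmonic and has mean value zero, then
\[
\|f\|_{2,\Om}^2+\|f\|_{2,\del\Om}^2\leq C\int_\Om\zeta\abs{\n f}^2.
\]
\item[(ii)] If $f\in C^2(\bar\Om)\cap C^3(\Om)$ vanishes on $\del\Om$, then
\[
\int_\Om\zeta\abs{\n^2f}^2\leq\int_\Om\zeta(\De f)^2+C\int_\Om\abs{\n f}^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Combine \eqref{Poincare} and $d^2\leq C\zeta$ with Green's formula
\[
\int_{\del\Om}f^2=2\int_\Om\zeta\abs{\n f}^2-\int_\Om f^2\De\zeta.
\]

(ii) The tensor $N=\abs{\n f}^2I-\n f\otimes\n f$ satisfies
\[
\dive\dive N=\abs{\n^2f}^2-(\De f)^2\quad\text{in }\Om,\qquad N\nu=0\quad\text{on }\del\Om.
\]
Hence two integrations by parts produce no boundary terms and give
\[
\int_\Om\zeta\left(\abs{\n^2f}^2-(\De f)^2\right)=\int_\Om\ip{N}{\n^2\zeta}\leq C\int_\Om\abs{\n f}^2.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{main:stability}}

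We define
\[
\ep=\|W-c^2\|_{2,\del\Om},\qquad\cD=\int_\Om\tau D.
\]
By Green's formula and Lemma \ref{Pohozaev},
\[
\int_\Om\left(\tau\De W+mW\right)=-\int_{\del\Om}W\tau_\nu,\qquad\int_\Om\ip{T}{B}=-\frac12\int_{\del\Om}W\ip{Bx}{\nu}.
\]
Since $h$ is harmonic, $\int_{\del\Om}h_\nu=0$. Thus Proposition \ref{key} takes the form
\begin{equation}\label{key-2}
\gamma\cD\leq-\frac12\int_{\del\Om}\left(W-c^2\right)h_\nu\leq\frac\ep2\|\n h\|_{2,\del\Om},
\end{equation}
which should be compared with \eqref{scalar}.

We estimate $\n h$ in terms of $\cD$. From \eqref{Barta-3} we have $\int_\Om\abs{\n v}^2\leq C\cD$. Applying Lemma \ref{weights}(ii) to the components of $v$ and using \eqref{Laplace-v} and \eqref{tau-lower}, we get
\[
\int_\Om\zeta\abs{\n^2v}^2\leq\theta^2\int_\Om\zeta\abs{\n q}^2+C\int_\Om\abs{\n v}^2\leq C\cD.
\]
Differentiation of \eqref{grad-h} gives $\abs{\n^2h}^2\leq C(D+\abs{\n^2v}^2)$, and hence
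\[
\int_\Om\zeta\abs{\n^2h}^2\leq C\cD.
\]
The components of $\n h=\n\tau+Bx$ are harmonic, and they have mean value zero because the barycentre of $\Om$ is the origin. By Lemma \ref{weights}(i),
\[
\|\n h\|_{2,\Om}^2+\|\n h\|_{2,\del\Om}^2\leq C\cD.
\]
Inserting this into \eqref{key-2}, we conclude
\begin{equation}\label{pf:stab-1}
\cD\leq C\ep^2,\qquad\|\n h\|_{2,\Om}+\|\n h\|_{2,\del\Om}\leq C\ep.
\end{equation}
Let $\bar h$ be the mean value of $h$ in $\Om$. Then Lemma \ref{weights}(i) also gives $\|h-\bar h\|_{2,\del\Om}\leq C\ep$. On the boundary there holds $2h=\ip{Bx}{x}$, and so
\begin{equation}\label{pf:stab-2}
\left\|\ip{Bx}{x}-2\bar h\right\|_{W^{1,2}(\del\Om)}\leq C\ep.
\end{equation}

Finally, we have to replace $2\bar h$ by $c^2$. Writing
\[
W=\frac1K(q-x_1)^2+\sum_{i\geq2}(\eta_{i1}-x_i)^2+\sum_{2\leq i<j}\eta_{ij}^2,
\]
we deduce from the triangle inequality that
\[
\left|W^{\frac12}-\ip{Bx}{x}^{\frac12}\right|^2\leq\frac{q^2}{K}+\abs{\eta}^2.
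\]
Lemma \ref{weights}(i) applies to $q$ and $\eta_{ij}$. Together with \eqref{tau-lower} and \eqref{pf:stab-1} it yields
\begin{equation}\label{pf:stab-3}
\left\|W^{\frac12}-\ip{Bx}{x}^{\frac12}\right\|_{2,\del\Om}\leq C\ep.
\end{equation}
By \eqref{div-curl}, \eqref{energy} and the Poincar\'e inequality in $H^1_0(\Om)$ we have $\|u\|_{H^1(\Om)}\leq C$. Hence Lemma \ref{Pohozaev} with $X=\n\zeta$ shows that
\[
\int_{\del\Om}W=2\int_\Om\ip{T}{\n^2\zeta}\leq C\int_\Om\left(\abs{\n u}^2+\abs{u}\right)\leq C.
\]
With this bound and the Cauchy--Schwarz inequality, \eqref{pf:stab-3} implies
\[
\left\|W-\ip{Bx}{x}\right\|_{1,\del\Om}\leq C\ep.
\]
Therefore
\[
\abs{\del\Om}\,\abs{c^2-2\bar h}\leq\|c^2-W\|_{1,\del\Om}+\left\|W-\ip{Bx}{x}\right\|_{1,\del\Om}+\left\|\ip{Bx}{x}-2\bar h\right\|_{1,\del\Om}\leq C\ep,
\]
and \eqref{stability} follows from \eqref{pf:stab-2}.\qed

\begin{rem}\label{sharp}
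The constant $\gamma$ in Proposition \ref{key} and the rate in Theorem \ref{main:stability} are both optimal. For $a>0$ consider the spheroid $\Om_a=\{x_1^2/a+\abs{x'}^2<1\}$, on which the solution of \eqref{Lame} is
\[
u=\frac b2\left(1-\frac{x_1^2}{a}-\abs{x'}^2\right)e_1,\qquad b=\frac{n}{n-1+K/a}.
\]
Here $u'=0$ and
\[
q=-(n-1)(1-b)x_1,\qquad\eta_{i1}=(1-b)x_i\quad(i\geq2),\qquad v_1=\frac{\theta\,\del_1q}{m}\,\tau.
\]
Thus $J=0$, and equality holds in \eqref{Kato} and \eqref{Barta-3}. So \eqref{key-1} is an equality, and both of its sides are positive if $a\neq K$. Moreover, on $\del\Om_a$ we have
\[
W=b^2\left(1+\frac{K-a}{a^2}x_1^2\right),\qquad\ip{Bx}{x}=1+\frac{a-K}{aK}x_1^2.
\]
If we take $c=b$ and let $a\to K$, then both norms in \eqref{stability} are comparable to $\abs{a-K}$, while $\rho^{-1}$ and the diameter stay bounded.
\end{rem}

\end{document}
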